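\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\HH{\mathbb H}
\def\M{\mathbb M}
\def\e{\varepsilon}
\def\reg{\mathrm{reg}}
\newcommand{\mk}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{Instanton integrals on the wall between\\ stable and co-stable ADHM data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We evaluate the instanton integrals of $N=2$ $SU(r)$ gauge theory with $N_f\le 2r$ flavours over the moduli spaces of smooth instantons, for every rank and every instanton number. Their generating function is obtained from Nekrasov's free energy by removing its polynomial part in $\e_1+\e_2$ and changing the variable $q$. This determines to all orders the relation between the microscopic and the effective coupling left open by Dorey-Khoze-Mattis \cite{DKM2}. Ohkawa's wall-crossing formula \cite{O} follows as a corollary.
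\end{abstract}

\section{Introduction}

The Nekrasov partition function \cite{Nek} with $N_f$ fundamental matters is the series
$$
Z=\sum_{n=0}^\infty q^n\int_{M(r,n)}\psi ,
$$
where $\psi$ is the equivariant Euler class of $N_f$ copies of the tautological bundle and the integral means a sum over fixed points. Nekrasov's conjecture identifies the limit of $F=\e_1\e_2\log Z$ at $\e_1=\e_2=0$ with the instanton part of the Seiberg-Witten prepotential. See \cite{NY}, \cite{NO}, \cite{BE} for $N_f=0$, and \cite{NO}, \cite{GNY} for theories with matter.

Semiclassical gauge theory leads to a different object: the integral of a specific differential form over the moduli space $M^{\reg}(r,n)$ of smooth instantons \cite{DKM1}, \cite{DHKM}. This manifold is incomplete, because instantons can shrink to points, and $M(r,n)$ is a resolution of its completion. Ohkawa \cite{O} asked how the answer depends on the resolution. For $N_f=2r$ he proved that the resolutions by stable and by co-stable ADHM data give different partition functions, and found their ratio. This leaves the question of the value of the original integral, which lies on the wall between the two.

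To our knowledge that integral has been evaluated only for $n=1$ \cite{KMS} and for $r=n=2$ \cite{DKM1}, \cite{AHSW}. The results differ in general from the resolved ones when $N_f\ge 2r-2$, and Hollowood \cite{Ho} traced the difference for $n=1$ to the singularity. It is expected that all differences can be absorbed in redefinitions of parameters \cite{DKM2}, \cite{AP}, \cite{Ho}. For $r=2$ and $N_f=4$, Dorey, Khoze and Mattis wrote the relation between the microscopic coupling $\tau$ and the effective coupling as
\begin{equation}\label{dkm}
\tau_{\rm eff}=\tau+\frac i\pi\sum_{n\ge0}c_ne^{i\pi n\tau},\qquad c_0=4\log2,\quad c_2=-\frac7{2^63^5},
\end{equation}
with only even $n$ occurring, and left $c_4,c_6,\dots$ undetermined \cite[\S3]{DKM2}. An all-order relation was proposed in \cite{SW} by a conformal mapping argument which takes $c_2$ as input.

In this paper we compute these integrals for all $r$, $n$ and $N_f\le 2r$. We show that they converge absolutely and that their generating function $F^{\reg}$ satisfies
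$$
F(q)=\Phi(q)+F^{\reg}\bigl(qe^{-2u(q)}\bigr).
$$
Here $\Phi$ is the polynomial part of $F$ in the variable $\e_1+\e_2$, and $u$ is the coefficient in $\Phi$ of the quadratic Casimir of the Coulomb parameters (Theorem \ref{main}). We start from the finite dimensional integrals, and make no claim about their derivation from a path integral.

As an application, the instanton integrals equal the coefficients of $F$ when $N_f\le 2r-3$. In particular, the instanton calculus of pure $SU(r)$ theory gives the Seiberg-Witten prepotential to all orders. For $N_f=2r$ we obtain the exact renormalization of the coupling, and hence every $c_n$ in \eqref{dkm}. The value $c_2=-7/(2^63^5)$, originally found by direct integration, comes out of a sum over Young diagrams.

The proof applies Stokes' theorem to a manifold with corners which connects $M(r,n)$ with $M^{\reg}(r,n)$. This space is built from the resolution of group actions of Albin-Melrose \cite{AM}. It is essentially a cone over the compactification of quiver varieties constructed by Dimakis-Rochon \cite{DR} following Melrose. We include the construction, since we need its coordinates in order to control the connection. The description of instanton integrals by equivariant forms and boundary terms goes back to \cite{BFTT}, \cite{FPS}, \cite{Ho}. For pairings on compact singular quotients, see \cite{JKKW}.

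Section \ref{sec:nota} fixes notation and sketches the argument. Section \ref{sec:main} contains the main theorem and its applications. The master space is constructed in \S\ref{sec:master}, and its connection is studied in \S\ref{sec:conn}. The theorem is proved in \S\ref{sec:wall}.

\section{Notation and outline of the paper}\label{sec:nota}

\subsection{Moduli of ADHM data}

Let $W=\C^r$ and $V=\C^n$ be Hermitian spaces, with $r\ge2$ unless stated otherwise. The group $K=U(V)$ acts on
$$
\M=\M(W,V)=\End(V)^{\oplus2}\oplus\Hom(W,V)\oplus\Hom(V,W),
$$
whose elements we write as $x=(B_1,B_2,z,w)$. It preserves the real inner product $\langle\ ,\ \rangle$ and the quaternionic structure
$$
I_1x=ix,\qquad I_2x=(B_2^*,-B_1^*,w^*,-z^*),\qquad I_3=I_1I_2 .
$$
The moment map $\mu\colon\M\to\mk k^*\otimes\R^3$ has components $\mu_\nu(x)(\xi)=\frac12\langle I_\nu\xi x,x\rangle$. We fix the invariant element $\zeta$ for which $\mu(x)=s^2\zeta$ reads
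$$
[B_1,B_2]+zw=0,\qquad [B_1,B_1^*]+[B_2,B_2^*]+zz^*-w^*w=s^2 .
$$
A point of $\mu^{-1}(0)$ is {\it regular} if its stabilizer is trivial. A point of $\M$ is {\it pointlike} if $z=w=0$, that is, if it is fixed by the scalars in $K$. We put
$$
M(r,n)=\mu^{-1}(\zeta)/K,\qquad M^{\reg}(r,n)=\mu^{-1}(0)^{\reg}/K ,
$$
oriented by $I_1$. We have $\M=\C^2\oplus\wh\M$, where $\wh\M$ is defined by $\tr B_1=\tr B_2=0$. A hat always denotes the corresponding centred space. For example $M(r,n)=\C^2\times\wh M(r,n)$. Orthogonal complements are written with $\ominus$.

\subsection{Equivariant forms}

Let $a=\mathrm{diag}(a_1,\dots,a_r)$, $\e_\pm=\e_1\pm\e_2$ and $h=\e_+/2$. For real parameters, the vector fields
$$
v=2\pi I_1\bigl(\e_1B_1,\ \e_2B_2,\ z(h-a),\ (h+a)w\bigr)
$$
generate an action of a compact torus $T$ on $\M$. We extend $v$ linearly to complex parameters, as a complexified vector field, and write $v_a$ for its value at $\e_1=\e_2=0$. We put $d_T=d-\iota_v$.

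Where $K$ acts freely, there is a connection $A$ such that $A(\dot x)x$ is the orthogonal projection of $\dot x$ to $\mk kx$. The tautological bundle $\mc V$ associated with $V$ has normalized equivariant curvature
$$
c(\mc V)=\frac i{2\pi}\bigl(-dA+A\wedge A+A(v)\bigr).
$$
We use the following $K$-basic, $T$-invariant forms:
$$
\psi=\prod_{f=1}^{N_f}\det\bigl(m_f+c(\mc V)\bigr),\quad
\theta=\tfrac12\langle I_1x,dx-Ax\rangle,\quad
\lambda=\langle v_{\bar a},dx-Ax\rangle .
$$
In the last formula the inner product is extended bilinearly. Our $\mc V$ is the bundle $\mc V\otimes(t_1t_2)^{-1/2}$ of \cite{O}, so $\psi$ represents the class used there. On $\C^2$, with $\theta_{\C^2}=\frac12\langle iy,dy\rangle$, we have
\begin{equation}\label{gauss}
\int_{\C^2}e^{k\,d_T\theta_{\C^2}}=\frac1{\e_1\e_2}\qquad(k>0,\ \re\e_1>0,\ \re\e_2>0).
\end{equation}

\subsection{Outline}

We complete the family $\mu^{-1}(s^2\zeta)/K$, $s>0$, to a manifold with corners on which $A$ is smooth. One face over $s=0$ has interior $M^{\reg}(r,n)$. The other faces parametrize an instanton of smaller charge with bubbles, and each bubble is a point of some $\wh M(r,k)$.

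A first application of Stokes' theorem writes $Z$ as a sum over faces. A second one computes its logarithm. A bubble then contributes a polynomial of degree at most two in the curvature of the instanton which carries it. Integration over the position of the bubble gives a multiple of the instanton number, and this produces the change of $q$.

Finally, on $M^{\reg}(r,n)$ the form $\psi$ does not depend on $h$. Hence $F^{\reg}$ tends to zero as $h\to\infty$. This condition determines all contributions of bubbles.

\section{Instanton integrals}\label{sec:main}

\subsection{Instantons and ADHM data}\label{subsec:adhm}

We use the following standard facts (\cite[\S\S3.3, 3.4]{DK}, \cite[Chapters 2, 3]{Na1}, \cite[\S6]{Na2}).

The group $K$ acts freely on $\mu^{-1}(\zeta)$ and on $\mu^{-1}(-\zeta)$. The quotients are the moduli spaces of stable and of co-stable ADHM data.

For $p\in\mu^{-1}(0)$ there is an orthogonal decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_l$ such that $p$ is the sum of a regular datum $x^0$ on $(W,V_0)$ and of scalar data $(B_1,B_2)=y_i\in\C^2$ on $V_i$ for $i\ge1$. The points $y_i$ are distinct, and the stabilizer of $p$ is $H=\prod_{i\ge1}U(V_i)$. If $r=1$, then $V_0=0$.

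For a regular datum $x^0=(B_1,B_2,z,w)$ and $y=(y',y'')\in\C^2$, put $\wt W=V_0\oplus V_0\oplus W$ and
$$
\sigma_y={}^t(B_2-y'',\,y'-B_1,\,w)\colon V_0\to\wt W,\qquad
\tau_y=(B_1-y',\,B_2-y'',\,z)\colon\wt W\to V_0 .
$$
The spaces $E_y=\ker\tau_y\cap\ker\sigma_y^*$ form the universal bundle $E$ of rank $r$ on $M^{\reg}(r,n_0)\times\C^2$, where $n_0=\dim V_0$. Its connection is induced from $A$ by orthogonal projection. On each $\{x^0\}\times\C^2$ it is the ADHM instanton, which extends to $S^4$ with $c_2=n_0$. If $V_0=0$, then $E_y=W$.

The next lemma is a special case of the description of slices in \cite[\S6]{Na2}. We need it in explicit form.

\begin{lem}\label{slice}
We have
$(\M^H+\HH\,\mk kp)^\perp=\bigoplus_{i=1}^l\wh\M(E_{y_i},V_i)$,
and the moment map of $H$ on this space is the sum of the ADHM moment maps.
\end{lem}
\proof
For a vector in $\M$, let $b_1,b_2,z_i$ be the blocks of $B_1,B_2,z$ which map $V_0$ or $W$ to $V_i$. Let $b_1',b_2',w_i$ be the blocks in the opposite direction. Put $\tilde z=(b_1,b_2,z_i)$ and $\tilde w={}^t(b_2',-b_1',w_i)$. Together with the traceless $\End(V_i)$-blocks, these identify $\wh\M(\wt W,V_i)$ with a quaternionic subspace of $\M$, compatibly with moment maps and with $T$.

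A vector is orthogonal to $\HH\,\mk kp$ if and only if it is orthogonal to $\mk{gl}(V)p$ and satisfies the linearization of $[B_1,B_2]+zw=0$ at $p$. On the blocks above these conditions are
$$
\tau_{y_i}\tilde w=0,\quad\sigma_{y_i}^*\tilde w=0,\quad\tilde z\sigma_{y_i}=0,\quad\tilde z\tau_{y_i}^*=0 .
$$
There is no condition on the $\End(V_i)$-blocks. The $\Hom(V_j,V_i)$-blocks for distinct $i,j\ge1$ must vanish, since the Koszul complex of $y_i-y_j\neq0$ is exact. The remaining blocks make up $\M^H$.
\endproof

\subsection{Main result}

The Nekrasov partition function and its free energy are
$$
Z=\sum_{n\ge0}Z_nq^n,\quad
Z_n=\sum_{p\in M(r,n)^T}\frac{\psi|_p}{e(T_pM(r,n))},\quad
F=\e_1\e_2\log Z=\sum_{n\ge1}F_nq^n .
$$
The fixed points are indexed by $r$-tuples of Young diagrams, and $F_n$ is an explicit rational function of $(\e,a,m)$; see \cite[\S3.4]{O}.

We compare it with the following integrals of differential forms:
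$$
Z_n^{\reg}=\int_{M^{\reg}(r,n)}e^{d_T\theta}\psi,\qquad
F_n^{\reg}=\int_{\wh M^{\reg}(r,n)}e^{d_T\lambda}\psi,\qquad
\Phi_n=\int_{\wh M(r,n)}\psi .
$$
The first is considered on the domain
$$
D=\{\re\e_1>0,\ \re\e_2>0,\ |\re a_\alpha|<\re h\text{ for all }\alpha\}.
$$
The second is considered for distinct complex $a_\alpha$ and for $(\e_1,\e_2)$ in a neighbourhood of $0$ depending on $n$ and $a$. At $\e_1=\e_2=0$ it is, up to normalization, the centred instanton partition function which gives the $n$-instanton term of the prepotential \cite{DHKM}, \cite{Ho}, \cite{FPS}. The function $\lambda(v_a)$ is the potential of the constrained instanton.

We write $Z^{\reg}=1+\sum_{n\ge1}Z_n^{\reg}q^n$, $F^{\reg}=\sum_{n\ge1}F_n^{\reg}q^n$ and $\Phi=\sum_{n\ge1}\Phi_nq^n$.

\begin{thm}\label{main}
Let $r\ge2$ and $0\le N_f\le2r$.
\begin{enumerate}
\item[\textup{(1)}] The three integrals converge absolutely. The first two are rational functions of $(\e,a,m)$, and $F^{\reg}=\e_1\e_2\log Z^{\reg}$.
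\item[\textup{(2)}] $\Phi_n$ is a homogeneous polynomial in $(\e,a,m)$ of degree $2-(2r-N_f)n$, symmetric in the $a_\alpha$. It is the polynomial part of $F_n$, regarded as a rational function of $h$ with $\e_-,a,m$ fixed.
\item[\textup{(3)}] Write the part of $\Phi_n$ which is quadratic in $a$ as $u_n\tr a^2+u_n'(\tr a)^2$, and put $u(q)=\sum_{n\ge1}u_nq^n$. Then
\begin{equation}\label{formula}
F(q)=\Phi(q)+F^{\reg}\bigl(qe^{-2u(q)}\bigr).
\end{equation}
\end{enumerate}
\end{thm}

Thus $F_n^{\reg}$ is computed from $F_1,\dots,F_n$ by finitely many rational operations. We will see that $F_n$ is holomorphic on $D$. By homogeneity, (2) then says that $\Phi_n|_{h=1}$ is the Taylor polynomial of order $2-(2r-N_f)n$ of $F_n|_{h=1}$ at $\e_-=0$, $a=0$, $m=0$. In particular $u=0$ for $N_f<2r$, while for $N_f=2r$
\begin{equation}\label{u}
u(q)=\frac14\frac{d^2}{dt^2}\Big|_{t=0}\log Z\bigl(\e_1=\e_2=1,\ a=(t,-t,0,\dots,0),\ m=0;\ q\bigr).
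\end{equation}

\subsection{Applications}

The one-instanton term is
$$
F_1=2h\sum_{\alpha}\Res_{x=a_\alpha-h}\frac{\prod_f(x+m_f)}{\prod_\beta(h^2-(x-a_\beta)^2)} .
$$
We expand it at $a=m=0$, and put $\kappa_r=(-4)^{1-r}\binom{2r-2}{r-1}$. Theorem \ref{main} gives the following.

\begin{cor}
Assume $\tr a=0$. For $N_f<2r$ we have
$$
F-F^{\reg}=
\begin{cases}
0&N_f\le2r-3,\\
\kappa_rq&N_f=2r-2,\\
\bigl((-1)^rh+\kappa_r\sum_fm_f\bigr)q+\kappa_r'q^2&N_f=2r-1,
\end{cases}
$$
where $\kappa_r'$ is the value of $F_2$ at $\e_1=\e_2=1$, $a=m=0$. For $N_f=2r$ the coupling of the instanton integrals is $qe^{-2u(q)}$, with $u$ given by \eqref{u} and $u_1=(-1)^{r+1}4^{-r}\binom{2r}{r-1}$.
\end{cor}

So every proved case of Nekrasov's conjecture with $N_f\le2r$ fundamental matters becomes an all-order statement about the integrals over smooth instantons.

We compare with the known two-instanton integrals. Let $r=2$, $(a_1,a_2)=(a,-a)$, $m=0$ and $\e_1=\e_2=h$. For $N_f=3$ the fixed point formula gives
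$$
F_2=-\frac1{64}+\frac{h^2(8a^2-15h^2)}{64(4a^2-9h^2)^2}.
$$
Hence $\Phi_2=-1/54$ and $F_2^{\reg}|_{h=0}=5/(2^63^3)$. The constant $\Phi_2$ accounts for the shift found in \cite{AHSW}. For $N_f=4$ we get
$$
F_1=-\frac{a^2+3h^2}2,\qquad
F_2=-\frac{13a^2}{64}-\frac{23h^2}{32}-\frac{3h^4(a^2-2h^2)}{64(4a^2-9h^2)^2}.
$$
The polynomial part of the last term, with its sign, is $h^2/864+7a^2/(2^63^5)$. Hence
$$
u=-\frac q4-\frac{197}{1944}q^2+\cdots,\qquad F_1^{\reg}=0,\qquad F_2^{\reg}|_{h=0}=-\frac{7a^2}{2^63^5}.
$$
In our normalization the coefficients in \eqref{dkm} are $c_n=F_n^{\reg}|_{\e=m=0}/a^2$ for $n\ge1$. So we recover the value of $c_2$, and all $c_n$ are determined by
$$
\sum_{n\ge1}c_n\bigl(qe^{-2u(q)}\bigr)^n=\frac{F(q)|_{\e=m=0}}{a^2}-2u(q).
$$

The AGT relation \cite{AGT}, \cite{AFLT} gives another form of this answer. Let $\mc B(\Delta;q)=1+O(q)$ be the four-point Virasoro block with central charge $25$, external weights $1$ and internal weight $\Delta$. At $\e_1=\e_2=1$ and $m=0$ we have $Z=(1-q)^2\mc B(1-a^2;q)$. Therefore
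$$
i\pi\tau=\log q+\partial_\Delta\log\mc B(\Delta;q)\big|_{\Delta=1}.
$$
As an illustration, expanding $\mc B$ by the elliptic recursion of \cite{Za} gives $c_4=-5249369/(2^{15}3^{10}5^5)$. Conformal blocks are not used in the rest of the paper.

\section{Real master spaces}\label{sec:master}

\subsection{Blow-up and chains}

For each conjugacy class $(H)$ of non-trivial stabilizers, let $\M_{(H)}$ be the set of points of that type. We blow up radially the sets $\M_{(H)}\times\{0\}$ in $\M\times[0,\infty)$, larger groups first. At each step the centre is the set of points of type $(H)$ in the strict transform of $\M\times\{0\}$. On this strict transform the procedure is the usual resolution of a compact group action. Thus every centre is a closed submanifold, transverse to the faces created before \cite{AM}. We obtain a manifold with corners $Y$, with an action of $K\times T$ and a proper map $(x,s)\colon Y\to\M\times[0,\infty)$.

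To describe coordinates, consider a sequence $p=(p_0,\dots,p_L)$ in $\M$ with $L\ge1$. Put $H_{-1}=K$, let $H_j$ be the stabilizer of $(p_0,\dots,p_j)$ for $0\le j<L$, and put $H_L=\{1\}$. We set
$$
\mk k_j=\mk h_{j-1}\ominus\mk h_j,\qquad R_0=\M,\qquad
R_{j+1}=(\M^{H_j}+\mk k_0p_0+\dots+\mk k_jp_j)^\perp .
$$
We also put $\M_0=\M^{H_0}$ and $\M_j=\M^{H_j}\ominus\M^{H_{j-1}}$ for $j\ge1$.

\begin{defn}
The sequence $p$ is a chain of length $L$ if $p_j\in R_j$ for all $j$, and $|p_j|=1$ for $0<j<L$.
\end{defn}

For a chain we have $p_j\in\M_j$. The space $R_j$ is $H_{j-1}$-invariant, and the subspaces $\mk k_jp_j\subset R_j\ominus R_{j+1}$ are mutually orthogonal.

The points of $Y$ over $s=0$ are the chains. Let $C$ be the manifold of chains near $p$ which have the same length, and the same groups $(H_j)$ up to conjugation. A neighbourhood of $p$ in $Y$ is $C\times[0,\delta)^L$, with
\begin{equation}\label{chart}
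x=\sum_{j=0}^Ls_jp_j,\qquad s=s_L,\qquad s_0=1,\quad s_j=t_1\cdots t_j .
\end{equation}
This follows from the slice theorem. Indeed, $R_1$ is the normal space of $\M_{(H_0)}$ at $p_0$, and the first blow-up introduces polar coordinates on $R_1\times[0,\infty)$. Near a direction with non-zero $s$-component they can be written as $t_1(p_1,1)$. No further centre is met there, and $L=1$. Near a direction $(p_1,0)$ the next centre is the stratum of type $(H_1)$. Its normal space is $R_2\times[0,\infty)$, and we repeat the argument.

The same induction shows that the maps which forget the last entries of a chain are submersions. It also shows that $C=K\times_{H_{L-1}}C'$ near the orbit of $p$, where all chains in $C'$ have the same groups $H_j$ as $p$.

In the chart \eqref{chart} we write
$$
x=x_{<j}+s_jx_j,\qquad x_{<j}=\sum_{i<j}s_ip_i,\qquad x_j=p_j+t_{j+1}p_{j+1}+\cdots\in R_j .
$$
The vector $x_{<j}$ is fixed by $H_{j-1}$. Hence, for $\xi\in\mk h_{j-1}$,
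\begin{equation}\label{scale}
\xi x=s_j\,\xi x_j,\qquad \mu(x)(\xi)=s_j^2\,\mu(x_j)(\xi).
\end{equation}

\subsection{The rescaled moment map}

\begin{defn}
A chain is admissible if $p_j\perp\HH\,\mk k_ip_i$ for $i<j$, and
$$
\mu(p_j)|_{\mk h_{j-1}}=0\quad(j<L),\qquad\mu(p_L)|_{\mk h_{L-1}}=\zeta|_{\mk h_{L-1}} .
$$
\end{defn}

For an admissible chain and $j\ge1$, the vector $p_j$ lies in
$$
S_j=\Bigl(\M^{H_{j-1}}+\sum_{i<j}\HH\,\mk k_ip_i\Bigr)^\perp .
$$
By Lemma \ref{slice} and induction, $S_j$ is a sum of centred ADHM spaces of rank $r$, and $H_{j-1}$ is the product of their unitary groups. In particular $p_L$ has trivial stabilizer in $H_{L-1}$.

The spaces $\HH\,\mk k_jp_j$ are mutually orthogonal. Since $\mu(p_j)|_{\mk h_{j-1}}$ is central, we have $\langle I_\nu\xi p_j,\xi'p_j\rangle=0$ for $\xi,\xi'\in\mk h_{j-1}$. Therefore
\begin{equation}\label{orth}
\sum_j\HH\,\mk k_jp_j=\bigoplus_j\bigl(\mk k_jp_j\oplus I_1\mk k_jp_j\oplus I_2\mk k_jp_j\oplus I_3\mk k_jp_j\bigr)
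\end{equation}
is an orthogonal sum, of dimension $4\dim K$.

Let $\mc N\subset Y$ be the closure of $\{\mu(x)=s^2\zeta,\ s>0\}$.

\begin{prop}\label{corners}
$\mc N$ is a manifold with corners on which $K$ acts freely. Its boundary consists of the admissible chains. Near such a chain, $t_1,\dots,t_L$ are boundary coordinates of $\mc N$.
\end{prop}
\proof
Put $\mk k_{jj}=\mk k_j^{H_j}$, and $\mk k_{jl}=\mk k_j^{H_l}\ominus\mk k_j^{H_{l-1}}$ for $j<l\le L$. The decomposition $\mk k=\bigoplus_{j\le l}\mk k_{jl}$ varies smoothly and equivariantly over $C$. Define
$$
\tilde\mu(\xi)=\frac{(\mu(x)-s^2\zeta)(\xi)}{s_js_l}\qquad(\xi\in\mk k_{jl}).
$$
For $l=j$ this is smooth by \eqref{scale}. Its value at $t=0$ is $\mu(p_j)(\xi)-\delta_{jL}\zeta(\xi)$.

For $l>j$, both $\zeta$ and $\mu(x_{<l})$ are $H_{l-1}$-invariant, so they vanish on $\xi$. Thus the $\nu$-th component of the numerator is
$$
s_l\langle I_\nu\xi x_{<l},x_l\rangle+s_l^2\mu_\nu(x_l)(\xi).
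$$
Since $\xi x_{<l}=s_j\xi(p_j+t_{j+1}p_{j+1}+\cdots)$, the function $\tilde\mu_\nu(\xi)$ is smooth. Its value at $t=0$ is $\langle I_\nu\xi p_j,p_l\rangle$.

The functional $\mu(p_j)$ is $H_j$-invariant and vanishes on $\mk h_j$. Also $I_\nu\mk k_{jl}p_j\subset\M_l$, because $\xi\mapsto\xi p_j$ is $H_j$-equivariant with values in $R_j$. It follows that the equations $\tilde\mu=0$ at $t=0$ are equivalent to admissibility.

It remains to show that $\tilde\mu|_{t=0}$ is a submersion on $C$ at an admissible chain. The equations with second index $l$ depend only on $p_0,\dots,p_l$. So it suffices to show that they are independent when $p_l$ varies and the earlier entries are fixed. Their gradients with respect to $p_l$ are the vectors $I_\nu\xi p_j$, where $\xi$ runs through bases of the $\mk k_{jl}$, $j\le l$.

By \eqref{orth} these vectors are linearly independent and orthogonal to all $\mk k_ip_i$. They lie in $\M_l$, and hence in $R_l^{H_l}$. For $l<L$ they are orthogonal to $p_l$ by admissibility. Thus they are allowed variations of $p_l$, which do not change $H_l$. This proves the independence.
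\endproof

We call $\mc M=\mc M(n)=\mc N/K$ the {\it master space}. The first centre of the blow-up is $\C^2\times\{0\}$, and all centres are invariant under translations and dilations. Hence
\begin{equation}\label{cone}
\mc M=\C^2\times\wh{\mc M},\qquad\wh{\mc M}=[0,\infty)\times\Lambda,
\end{equation}
where $\Lambda$ is a compact manifold with corners. The admissible chains of length one form the {\it open faces} of $\mc M$, and those of length two form the {\it open corners}. A {\it face} is the closure of an open face.

\section{Connections on master spaces}\label{sec:conn}

\subsection{Extension to the boundary}

In the chart \eqref{chart}, define $\rho\colon\mk k\to\M$ by $\rho(\xi)=\xi x_j$ for $\xi\in\mk k_j$. It depends smoothly on the point, and it is injective near an admissible chain. For $s>0$ its image is $\mk kx$.

\begin{prop}\label{extend}
The connection $A$ extends smoothly to a neighbourhood of $\mc N$ in $Y$. Hence $\psi$, $\theta$ and $\lambda$ are smooth on $\mc M$.
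\end{prop}
\proof
By equivariance it suffices to work on $C'\times[0,\delta)^L$. Let $\tilde A=\sum_j\tilde A_j$ be the smooth $\bigoplus_j\mk k_j$-valued form such that $\rho(\tilde A)$ is the orthogonal projection of $dx$ to $\im\rho$. By \eqref{scale} we have $A=\sum_j\tilde A_j/s_j$. So we must show that $\tilde A_j$ vanishes at all points with $t_i=0$, for $1\le i\le j$.

At such a point $dx=dx_{<i}+x_i\,ds_i$. The subspace $U=\rho(\mk k_0+\dots+\mk k_{i-1})$ is $H_{i-1}$-invariant there. Hence the projection $P$ to $U^\perp$ commutes with $H_{i-1}$.

Let $\xi\in\mk k_l$ with $l\ge i$. The values of $P\,dx_{<i}$ are fixed by $H_{i-1}$, so they are orthogonal to $\xi x_l$. Moreover
$$
t_{i+1}\cdots t_l\,\langle Px_i,\xi x_l\rangle=\langle Px_i,\xi x_i\rangle=\langle Px_i,\xi Px_i\rangle=0 ,
$$
so $Px_i\perp\xi x_l$ by continuity. Thus $P\,dx\perp\im\rho$. The projection of $dx$ to $\im\rho$ therefore lies in $U$, which means that $\tilde A_j=0$ for $j\ge i$.
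\endproof

The form $A$ is invariant under translations and dilations, and vanishes on their generators. So $\psi$ is pulled back from the compact space $\Lambda$.

\subsection{Horizontal vectors}

For a closed subgroup $G\subset K$, let $A^G$ be defined like $A$, using only the action of $G$.

\begin{lem}\label{step}
Let $H$ be the stabilizer of $p\in\M$ in $G$. Suppose that $p'\perp\mk gp$ has finite stabilizer in $H$, and that $\dot p\in\M^H$ is orthogonal to $\mk gp$. Then for every $\dot p'\in\M$,
$$
\lim_{t\to0}A^G_{p+tp'}(\dot p+t\dot p')=A^H_{p'}(\dot p').
$$
\end{lem}
\proof
Write the value of $A^G$ as $\xi_0+\xi_1\in(\mk g\ominus\mk h)\oplus\mk h$. It is determined by the condition that $\dot p+t\dot p'-(\xi_0+\xi_1)(p+tp')$ be orthogonal to $\xi(p+tp')$ for all $\xi\in\mk g$. For $\xi\in\mk h$ the vector $\xi p'$ is orthogonal to $\mk gp$ and to $\M^H$. After division by $t^2$, the condition becomes
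$$
\langle\xi p',(\xi_0+\xi_1)p'\rangle=\langle\xi p',\dot p'\rangle .
$$
For $\xi\perp\mk h$ it becomes $\langle\xi p,\xi_0p\rangle=0$ at $t=0$. This linear system is invertible at $t=0$, with solution $\xi_0=0$, $\xi_1=A^H_{p'}(\dot p')$.
\endproof

\begin{prop}\label{horiz}
A tangent vector $(\dot p_0,\dots,\dot p_L)$ to $C$ at an admissible chain is horizontal if and only if $\dot p_j\perp\mk k_jp_j$ for all $j$. In this case $\dot p_j$ is fixed by $H_j$.
\end{prop}
\proof
The condition defines a subspace of codimension at most $\dim K$. So it suffices to prove that a vector satisfying it is horizontal and has the last property.

We first show $\dot p_j\in\M^{H_j}$ for $j<L$, by induction. The vector $(\dot p_0,\dots,\dot p_j)$ is tangent to the stratum of type $(H_j)$ in $\M^{j+1}$. Hence its component orthogonal to the $H_j$-fixed vectors is $(\xi p_0,\dots,\xi p_j)$ for some $\xi\in\mk k$. By induction $\xi p_i=0$ for $i<j$, so $\xi\in\mk h_{j-1}$. Then $|\xi p_j|^2=\langle\dot p_j,\xi p_j\rangle=0$.

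By Proposition \ref{extend}, the value of $A$ on our vector is the limit of $A_x(\sum_js_j\dot p_j)$. We may take this limit in the order $t_1\to0,\dots,t_L\to0$. Applying Lemma \ref{step} at each stage, we obtain $A^{H_{L-1}}_{p_L}(\dot p_L)=0$.
\endproof

\subsection{Faces and corners}

Let $\Conf_l$ be the space of $l$ distinct ordered points of $\C^2$. We orient the level sets $s=\mathrm{const}>0$ of $\mc M$ by $I_1$, and the faces as their limits.

\begin{prop}\label{faces}
The faces are indexed by decompositions $n=n_0+k_1+\dots+k_l$, with $n_0\ge0$ and unordered $k_i\ge1$. Up to permutations of equal $k_i$, the open face is the bundle
$$
\prod_{i=1}^l\wh M(r,k_i)\longrightarrow\Sigma^\circ\longrightarrow M^{\reg}(r,n_0)\times\Conf_l
$$
associated with the frame bundles of $E_{y_1},\dots,E_{y_l}$. Its orientation is the product of the complex orientations.

On it, $\mc V=\mc V_0\oplus\bigoplus_i\mc V_i$ as bundles with connections. Here $\mc V_0$ is pulled back from $M^{\reg}(r,n_0)$, and $\mc V_i$ is associated with the tautological bundle of $\wh M(r,k_i)$ by means of the connection of $E$.
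\end{prop}
\proof
The description of $\Sigma^\circ$ is Lemma \ref{slice}.

By Proposition \ref{horiz}, along a horizontal curve $(p_0,p_1)$ the decomposition of $V$ is constant and $x^0$ moves horizontally. Choose frames $W\to E_{y_i}\subset\wt W$ along the curve whose derivatives are orthogonal to $E_{y_i}$. These are the parallel frames of $E$. Their derivatives contribute to $\dot p_1$ a vector orthogonal to $S_1$. So $\dot p_1\perp\mk h_0p_1$ says that each component of $p_1$, written in these frames, moves horizontally in $\wh\M(W,V_i)$. This is the assertion about connections.

For the orientation, consider the complex subspace $\mc T=(\HH\im\rho)^\perp$ of $\M$. By \eqref{orth} it varies continuously on $\mc N$. For $s>0$ it is the horizontal tangent space of the level set. At $(p_0,p_1)$ it is the sum of $\mc T_0=\mc T\cap\M_0$ and $\mc T_1=\mc T\cap\M_1$, which are the tangent spaces of the base and of the fibre.

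Work over $C'$, where $x=p_0+sp_1$ with $p_0\in\M_0$. Extend tangent vectors of the face to vector fields tangent to the level sets. For a lift of $\dot p_0\in\mc T_0$, the projection of $dx$ to $\mc T$ tends to $\dot p_0$. For a fibre vector $(0,\dot p_1)$, the projection of $s^{-1}dx$ tends to $\dot p_1$ plus a vector in $\mc T_0$. The resulting change of basis is unipotent, so it preserves the orientation.
\endproof

The face with $n_0=n$ is the {\it main face}. Its interior is $M^{\reg}(r,n)$. A face is {\it pointlike} if $n_0=0$. We use the same words for faces of $\wh{\mc M}$. The pointlike face of $\wh{\mc M}$ with $l=1$ is $\{0\}\times\Lambda$, and its interior is $\wh M(r,n)$.

\begin{lem}\label{basic}
On an open corner, the circle action
$$
(p_0,p_1,p_2)\mapsto(p_0,e^{i\phi}p_1,p_2)
$$
is locally free and commutes with $T$. The forms $\psi$, $\theta$ and $\lambda$ are basic for it.
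\end{lem}
\proof
The action does not change the groups $H_j$ or the spaces $S_j$. So it preserves admissible chains, and it commutes with $K\times T$. By Proposition \ref{horiz} it preserves $A$. Its generator $(0,I_1p_1,0)$ is non-zero, and is horizontal because $\mu(p_1)|_{\mk h_0}=0$. Thus $A$ is basic. So is $x=p_0$, and the three forms are built from $x$ and $A$.
\endproof

Now consider an open corner $\Gamma$ on which $p_0$ is pointlike. Then $p_0=\bigoplus_iy_i\,\mathrm{id}_{V_i}$ and $S_1=\bigoplus_i\wh\M(W,V_i)$. Write $p_j=\bigoplus_ip_{j,i}$ for $j=1,2$, and put $n_i=\dim V_i$. For $t>0$, the pair $(tp_{1,i},p_{2,i})$ is an admissible chain of length one in $\wh\M(W,V_i)$.

By a {\it cluster configuration} we mean a finite set of distinct points $y_i\in\C^2$, each labelled by a point of an open face of $\wh{\mc M}(n_i)$, with $\sum n_i=n$. The configurations with all labels in the faces $\wh M(r,n_i)$ form the open pointlike faces of $\mc M(n)$.

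\begin{lem}\label{cluster}
The above construction identifies the disjoint union of the spaces $\Gamma\times(0,\infty)$ with the space of all other cluster configurations. The connection becomes the direct sum of the connections of the labels. If $\Gamma\times(0,\infty)$ is oriented as a collar of $\Gamma$ in the face $t_2=0$, its orientation becomes the product orientation.
\end{lem}
\proof
The bijection follows from Lemma \ref{slice}, since $t$ is recovered as the norm of $\bigoplus_itp_{1,i}$. The conditions of Proposition \ref{horiz} split according to $i$. They are unchanged by rescaling $p_1$, and the direction of rescaling satisfies them. This gives the connection.

On the face $t_2=0$ over $C'$, the base point is $x=p_0+t_1p_1$. The fibres are obtained by varying $p_2$, and their complex orientations are continuous as $t_1\to0$. The tangent space of the base tends to $\mc T_0\oplus\mc T_1$. To it we apply the last paragraph of the proof of Proposition \ref{faces}, with $t_1$ in place of $s$. The additional vector $\partial/\partial t_1$ gives the radial vector $p_1$ modulo $\mc T_0$.
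\endproof

\subsection{The form $\lambda$}\label{subsec:lambda}

Put $\varrho^2=|z|^2+|w|^2$, and assume that the $a_\alpha$ are distinct.

\begin{lem}\label{positive}
On a face which is not pointlike, $\bar\lambda=\lambda/\varrho^2$ extends smoothly and is pulled back from $\Lambda$. It satisfies $\bar\lambda(v_a)>0$ everywhere on the face.
\end{lem}
\proof
Let $p$ be a chain in the face, and let $j$ be the first index for which $p_j$ is not pointlike. The face is given by $t_i=0$ for some $i$, and $H_{i-1}$ does not contain the scalars. Hence $j<i\le L$.

In the chart, the $(z,w)$-component of $x$ is $s_j$ times that of $x_j$, which is non-zero near $p$. So $\bar x=(0,0,z,w)/\varrho$ is smooth, and so is
$$
\bar\lambda=\langle v_{\bar a}(\bar x),d\bar x-A\bar x\rangle .
$$
This form is pulled back from $\Lambda$.

Let $b$ run through the real and imaginary parts of $a$. Up to a positive factor, $\bar\lambda(v_a)$ at $p$ is the sum over $b$ of the squared distances from $v_b(p_j)$ to $\im\rho=\bigoplus_i\mk k_ip_i$. Suppose that it vanishes.

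Since $p_0,\dots,p_{j-1}$ are pointlike, Lemma \ref{slice} gives a decomposition $V=\bigoplus_kV_k$ with $H_{j-1}=\prod_kU(V_k)$, such that $p_j$ is a sum of solutions of $\mu=0$ in the spaces $\M(W,V_k)$. The vector $v_b(p_j)$ has only $(z,w)$-components and is fixed by $H_j$. So it is orthogonal to $\mk k_ip_i$ for $i\ne j$, and therefore lies in $\mk h_{j-1}p_j$.

For each component $(B_1,B_2,z,w)$ of $p_j$ we thus have Hermitian operators $\chi_b$ with
$$
[\chi_b,B_1]=[\chi_b,B_2]=0,\qquad\chi_bz=-zb,\qquad\chi_bw^*=-w^*b .
$$
Let $W_\alpha$ be the $\alpha$-th coordinate line. Let $U_\alpha$ be the subspace generated by $z(W_\alpha)$ and $w^*(W_\alpha)$ under $B_1,B_2,B_1^*,B_2^*$. Then $\chi_b=-b_\alpha$ on $U_\alpha$, so the $U_\alpha$ are mutually orthogonal. The restriction of the datum to $(W_\alpha,U_\alpha)$ is therefore a solution of $\mu=0$ of rank one, and hence is pointlike. So $p_j$ is pointlike, a contradiction.
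\endproof

Fix $N$. Let $U_N$ be the set of $(\e,a)$, with distinct $a_\alpha$, such that $\re\bar\lambda(v)>0$ on all non-pointlike faces of all $\mc M(n)$ with $n\le N$. By compactness and Lemma \ref{positive}, $U_N$ is open and contains all such points with $\e=0$. Its slices for fixed $a$ are convex, so it is connected. It meets $D$: take $a$ purely imaginary, and $\e_1,\e_2$ small and positive.

For parameters in $U_N$, the form
$$
\beta=\frac{\bar\lambda}{d_T\bar\lambda}
$$
is smooth on each non-pointlike face, and $d_T\beta=1$. Since $\bar\lambda\wedge\bar\lambda=0$, it does not change when $\bar\lambda$ is multiplied by a positive invariant function.

\section{Wall-crossing formulas}\label{sec:wall}

\subsection{Degeneration to the wall}

Put $\Omega=e^{d_T\theta}\psi$. This is a smooth $d_T$-closed form on $\mc M$. On $\mc N$ we have
$$
\theta(v)=\tfrac12\langle I_1x,v\rangle+s^2\zeta_1(A(v)),
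$$
and $A(v)$ is bounded. So for parameters in $D$ there are $c,c'>0$ with $\re\theta(v)\ge c|x|^2-c'$ on $\{s\le1\}$. In the coordinates \eqref{cone}, $\Omega$ and its derivatives therefore have Gaussian decay on $\{s\le1\}$, locally uniformly in $D$. This justifies the uses of Stokes' theorem below. It also shows that the integrals of $\Omega$ over the faces and over $\{s=1\}$ converge absolutely and are holomorphic on $D$. This includes $Z_n^{\reg}$.

\begin{prop}\label{degenerate}
On $D$ we have $Z_n=\sum_\Sigma\int_\Sigma\Omega$, where $\Sigma$ runs through the faces of $\mc M(n)$.
\end{prop}
\proof
The component of $\Omega$ of degree $\dim\mc M-1$ is closed. By Stokes' theorem on $\{s\le1\}$, the right hand side equals $\int_{M(r,n)}\Omega$.

Take generic real parameters in $D$. Let $\chi$ be an invariant function of compact support on $M(r,n)$ which equals $1$ where $\theta(v)\le1$. Then
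$$
\Omega=\Bigl(\chi+d\chi\wedge\frac\theta{d_T\theta}\Bigr)\Omega+d_T\Bigl((1-\chi)\frac\theta{d_T\theta}\,\Omega\Bigr).
$$
The second term has integral zero. The first is $d_T$-closed, has compact support, and restricts to $\psi|_p$ at each fixed point $p$. By the localization formula \cite[Theorem 7.13]{BGV} its integral is $Z_n$. The identity extends to $D$ by analytic continuation.
\endproof

\subsection{Cluster decomposition}

For a face $\wh\Sigma$ of $\wh{\mc M}(n)$ we put
$$
G(\wh\Sigma)=\int_{\wh\Sigma}e^{d_T\lambda}\psi,\qquad G(q)=\sum_{n\ge1}q^n\sum_{\wh\Sigma\subset\wh{\mc M}(n)}G(\wh\Sigma).
$$
For the main face, $G(\wh\Sigma)=F_n^{\reg}$.

If $\wh\Sigma$ is not pointlike, then $\wh\Sigma=[0,\infty)\times\Lambda_\Sigma$ with $\Lambda_\Sigma$ compact. We can use $\varrho$ as radial coordinate in its interior, and $\lambda=\varrho^2\bar\lambda$. So the integral converges absolutely on $U_N$ for $N\ge n$. Integration over $\varrho$ gives $G(\wh\Sigma)=\pm\int_{\Lambda_\Sigma}\beta\psi$, which is real analytic on $U_N$.

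On a pointlike face we have $\lambda=0$. For $l=1$ the face is compact, so $\Phi_n$ converges absolutely and $G(\wh\Sigma)=\Phi_n$. For $l\ge2$ the form $\psi$ is pulled back from $\prod_i\wh M(r,k_i)$. Its component of top degree then vanishes, and $G(\wh\Sigma)=0$.

\begin{prop}\label{exp}
On $D\cap U_N$ we have, modulo $q^{N+1}$,
$$
Z=\exp\frac{G}{\e_1\e_2},\qquad Z^{\reg}=\exp\frac{F^{\reg}}{\e_1\e_2}.
$$
\end{prop}
\proof
Let $\Sigma$ be a face of $\mc M(n)$ which is not pointlike. Since $\Omega=d_T(\beta\Omega)$, we have
$$
\int_\Sigma\Omega=\sum_\Gamma\int_\Gamma\beta\Omega,
$$
where $\Gamma$ runs through the open corners in $\Sigma$, with the boundary orientation.

If $p_0$ is not pointlike on $\Gamma$, then $\beta=\lambda/d_T\lambda$ there. By Lemma \ref{basic}, $\beta\Omega$ is basic for a locally free circle action. So its component of top degree on $\Gamma$ vanishes.

If $p_0$ is pointlike, then $\Sigma$ is the face $t_2=0$. On it we have
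$$
\lambda=t_1^2\lambda_1,\qquad\lambda_1=\langle v_{\bar a}(p_1),dp_1-Ap_1\rangle,\qquad\beta=\frac{\lambda_1}{d_T\lambda_1}.
$$
Since $\re\lambda_1(v)>0$, integration over $t$ gives
$$
\int_\Gamma\beta\Omega=\int_{\Gamma\times(0,\infty)}e^{d_T(t^2\lambda_1)}\,\Omega|_\Gamma ,
$$
where the right hand side has the collar orientation. Under the identification of Lemma \ref{cluster}, the last integrand is
\begin{equation}\label{product}
\prod_ie^{n_i\,d_T\theta_{\C^2}(y_i)}\,\bigl(e^{d_T\lambda}\psi\bigr)_i ,
\end{equation}
where the $i$-th bracket is pulled back from the $i$-th label.

As $\Sigma$ and $\Gamma$ vary, we obtain exactly once each cluster configuration which has a label in a non-pointlike face. The pointlike faces of $\mc M(n)$ supply the configurations with all labels in the spaces $\wh M(r,n_i)$, and on them $\Omega$ is again \eqref{product}. Every remaining configuration has a label in a pointlike face with $l\ge2$, and these contribute zero.

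By Proposition \ref{degenerate}, $Z_n$ is thus the integral of \eqref{product} over all cluster configurations. The diagonals in $(\C^2)^l$ have measure zero. So \eqref{gauss} and Fubini's theorem give the first formula.

If $\Sigma$ is the main face, we obtain exactly the configurations whose labels all lie in main faces. This gives the second formula.
\endproof

\subsection{Integration over bubbles}

The form $\psi$ on $\wh M(r,k)$ is defined for every Hermitian matrix $a$. Hence $\Phi_k$ is a $U(r)$-invariant polynomial in $a$, with coefficients polynomial in $\e$ and $m$. If two-forms are given degree one, then $\psi$ is homogeneous of degree $N_fk$. Since $\dim_\C\wh M(r,k)=2rk-2$, the polynomial $\Phi_k$ is homogeneous of degree $2-(2r-N_f)k\le2$. In particular $u_k$ is a number.

\begin{prop}\label{bubble}
On $U_N$ we have $G(q)=\Phi(q)+F^{\reg}(qe^{-2u(q)})$ modulo $q^{N+1}$.
\end{prop}
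\proof
The pointlike faces contribute $\Phi(q)$. Consider a face of type $(n_0;k_1,\dots,k_l)$ with $n_0\ge1$. The integrand is pulled back from the quotient by translations, so we may centre the regular datum instead of the whole datum. The base is then $\wh M^{\reg}(r,n_0)\times\Conf_l$. By Proposition \ref{faces}, $\lambda$ is pulled back from the first factor, and $\psi=\psi(\mc V_0)\prod_i\psi(\mc V_i)$.

We use the Chern-Weil homomorphism for associated bundles \cite[\S7.6]{BGV}. The characteristic forms of an associated connection are obtained from the equivariant characteristic forms on the fibre by substituting the curvature of the principal bundle for the equivariant parameter. This substitution commutes with integration over the fibre. With the commuting action of $T$, the same calculation applies to $T$-equivariant curvatures. It is pointwise on the base, and needs only absolute convergence on the fibre.

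Hence the integral of $\psi(\mc V_i)$ over $\wh M(r,k_i)$ is $\Phi_{k_i}$ with $a$ replaced by the normalized equivariant curvature $c(E_{y_i})$.

Next we integrate over $y_i\in\C^2$. Only the part of $\Phi_{k_i}$ which is quadratic in $a$ can give a four-form, and it gives no form of higher degree. Since the instanton extends to $S^4$ with $c_2=n_0$, the result is the constant
$$
\int_{\C^2}\bigl(u_{k_i}\tr c(E)^2+u'_{k_i}(\tr c(E))^2\bigr)=-2n_0u_{k_i}.
$$
Fubini's theorem applies, since $G(\wh\Sigma)$ converges absolutely. The faces with given $n_0$ therefore contribute
$$
q^{n_0}F^{\reg}_{n_0}\sum_{l\ge0}\frac1{l!}\Bigl(-2n_0\sum_{k\ge1}u_kq^k\Bigr)^l=F_{n_0}^{\reg}\bigl(qe^{-2u(q)}\bigr)^{n_0}.
$$
\endproof

\subsection{Proof of Theorem \ref{main}}

We have proved the convergence statements and the homogeneity of $\Phi_n$. Propositions \ref{exp} and \ref{bubble} give \eqref{formula} and $F^{\reg}=\e_1\e_2\log Z^{\reg}$, modulo $q^{N+1}$, on the non-empty open set $D\cap U_N$. These equations can be solved recursively. So for $n\le N$, both $F_n^{\reg}$ and $Z_n^{\reg}$ agree there with rational functions. They are analytic on the connected sets $U_N$ and $D$ respectively, so they agree with these rational functions on the whole of those sets. This proves (1) and (3).

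It remains to identify $\Phi_n$. Write $v=2\pi hI_1x+v'$, where $v'$ depends only on $\e_-$ and $a$. On $\mu^{-1}(0)$ the vector $I_1x$ is orthogonal to $\mk kx$. Hence $A(v)=A(v')$, and {\it the form $\psi$ on the main face is independent of $h$}.

On the main face $\Sigma$ we have $\theta=n\theta_{\C^2}+t^2\bar\theta$, where $t$ is the norm of the centred datum and $\bar\theta$ is smooth on the compact space $\Lambda_\Sigma$. Integrating over $\C^2$ and over $t$, we get
$$
\e_1\e_2Z_n^{\reg}=\pm\int_{\Lambda_\Sigma}\frac{\bar\theta\wedge\psi}{\pi h+\bar\theta(v')-d\bar\theta}.
$$
This is $O(h^{-1})$ as $h\to+\infty$ with $\e_-,a,m$ fixed. Since $\e_1\e_2=h^2-\e_-^2/4$, we get $Z_n^{\reg}=O(h^{-3})$. By (1), the rational functions $F_n^{\reg}$ are then $O(h^{-1})$.

By \eqref{formula}, $F_n-\Phi_n$ is a linear combination of $F_1^{\reg},\dots,F_n^{\reg}$ with constant coefficients. So it tends to zero, and $\Phi_n$ is the polynomial part of $F_n$. This proves (2). \qed

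\subsection{Stable and co-stable data}

We finish by deducing the formula of \cite{O}. Let $N_f=2r$. All our arguments remain valid with $-\zeta$ in place of $\zeta$, and $F^{\reg}$ is the same in both cases. The free energy of co-stable data is $F(-\e,a,m)$ by \cite[\S\S3.3, 4.2]{O}. Its polynomial part is $\Phi(-\e,a,m)$, which has the same series $u$. Hence
$$
F(-\e,a,m)-F(\e,a,m)=\Phi(-\e,a,m)-\Phi(\e,a,m).
$$
The right hand side is a homogeneous quadratic polynomial which is odd in $\e$. It is symmetric in each of the three sets of variables, and invariant under $(a_\alpha,m_f)\mapsto(a_\alpha+t,m_f-t)$. So it has the form $g(q)\,\e_+(2\sum_\alpha a_\alpha+\sum_fm_f)$.

To find $g$, put $m_{2\alpha-1}=h-a_\alpha$ and $m_{2\alpha}=-h-a_\alpha$ for $\alpha\ge2$. Then $\psi$ vanishes at a fixed point unless all Young diagrams except the first are empty. At the remaining fixed points, these factors of $\psi$ cancel the tangent weights of $\Hom(W_\alpha,V)\oplus\Hom(V,W_\alpha)$, $\alpha\ge2$, up to the sign $(-1)^{(r-1)n}$. By the rank one formula \cite[\S7.4]{O},
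$$
F=(a_1-h+m_1)(a_1-h+m_2)\log\bigl(1-(-1)^rq\bigr).
$$
Thus $g(q)=\log(1-(-1)^rq)$, which is the main theorem of \cite{O}. So the whole difference between the two resolutions comes from bubbles which are not carried by a smooth instanton.

\begin{thebibliography}{DHKM}
\bibitem[AFLT]{AFLT} V. Alba, V. Fateev, A. Litvinov, G. Tarnopolsky, On combinatorial expansion of the conformal blocks arising from AGT conjecture, Lett. Math. Phys. 98 (2011).
\bibitem[AGT]{AGT} L. Alday, D. Gaiotto, Y. Tachikawa, Liouville correlation functions from four-dimensional gauge theories, Lett. Math. Phys. 91 (2010).
\bibitem[AHSW]{AHSW} H. Aoyama, T. Harano, M. Sato, S. Wada, Multi-instanton calculus in $N=2$ supersymmetric QCD, arXiv:hep-th/9607076.
\bibitem[AM]{AM} P. Albin, R. Melrose, Resolution of smooth group actions, Contemp. Math. 535 (2011).
\bibitem[AP]{AP} P. Argyres, S. Pelland, Comparing instanton contributions with exact results in $N=2$ supersymmetric scale invariant theories, arXiv:hep-th/9911255.
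\bibitem[BE]{BE} A. Braverman, P. Etingof, Instanton counting via affine Lie algebras II, in Studies in Lie Theory, Progr. Math. 243 (2006).
\bibitem[BFTT]{BFTT} D. Bellisai, F. Fucito, A. Tanzini, G. Travaglini, Multi-instantons, supersymmetry and topological field theories, arXiv:hep-th/0002110.
\bibitem[BGV]{BGV} N. Berline, E. Getzler, M. Vergne, Heat Kernels and Dirac Operators, Springer, 1992.
\bibitem[DHKM]{DHKM} N. Dorey, T. Hollowood, V. Khoze, M. Mattis, The calculus of many instantons, Phys. Rep. 371 (2002).
\bibitem[DK]{DK} S. Donaldson, P. Kronheimer, The Geometry of Four-Manifolds, Oxford, 1990.
\bibitem[DKM1]{DKM1} N. Dorey, V. Khoze, M. Mattis, Multi-instanton calculus in $N=2$ supersymmetric gauge theory II: coupling to matter, arXiv:hep-th/9607202.
\bibitem[DKM2]{DKM2} N. Dorey, V. Khoze, M. Mattis, On $N=2$ supersymmetric QCD with 4 flavors, arXiv:hep-th/9611016.
\bibitem[DR]{DR} P. Dimakis, F. Rochon, Asymptotic geometry at infinity of quiver varieties, arXiv:2410.15424.
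\bibitem[FPS]{FPS} R. Flume, R. Poghossian, H. Storch, The Seiberg-Witten prepotential and the Euler class of the reduced moduli space of instantons, arXiv:hep-th/0112211.
\bibitem[GNY]{GNY} L. G\"ottsche, H. Nakajima, K. Yoshioka, Donaldson $=$ Seiberg-Witten from Mochizuki's formula and instanton counting, Publ. RIMS 47 (2011).
\bibitem[Ho]{Ho} T. Hollowood, Calculating the prepotential by localization on the moduli space of instantons, arXiv:hep-th/0201075.
\bibitem[JKKW]{JKKW} L. Jeffrey, Y.-H. Kiem, F. Kirwan, J. Woolf, Cohomology pairings on singular quotients in geometric invariant theory, arXiv:math/0101079.
\bibitem[KMS]{KMS} V. Khoze, M. Mattis, M. Slater, The instanton hunter's guide to supersymmetric $SU(N)$ gauge theories, arXiv:hep-th/9804009.
\bibitem[Na1]{Na1} H. Nakajima, Lectures on Hilbert Schemes of Points on Surfaces, AMS, 1999.
\bibitem[Na2]{Na2} H. Nakajima, Instantons on ALE spaces, quiver varieties, and Kac-Moody algebras, Duke Math. J. 76 (1994).
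\bibitem[Nek]{Nek} N. Nekrasov, Seiberg-Witten prepotential from instanton counting, Adv. Theor. Math. Phys. 7 (2004).
\bibitem[NO]{NO} N. Nekrasov, A. Okounkov, Seiberg-Witten theory and random partitions, in The Unity of Mathematics, Progr. Math. 244 (2006).
\bibitem[NY]{NY} H. Nakajima, K. Yoshioka, Instanton counting on blowup I, Invent. Math. 162 (2005).
\bibitem[O]{O} R. Ohkawa, Wall-crossing between stable and co-stable ADHM data, Lett. Math. Phys. 108 (2018).
\bibitem[SW]{SW} I. Sachs, B. Weir, Microscopic versus effective coupling in $N=2$ Yang-Mills with four flavours, arXiv:hep-th/9910015.
\bibitem[Za]{Za} Al. Zamolodchikov, Conformal symmetry in two-dimensional space: recursion representation of conformal block, Theor. Math. Phys. 73 (1987).
\end{thebibliography}
\end{document}
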